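# Explicit local duality in all degrees, without completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng proved an explicit local duality theorem in $\mathbb C^n$ for the sections of a module that are supported in codimension $\ge p$. This is the case of cohomological degree zero. We prove the theorem in every degree, with the exact kernels, exact criteria for perfectness, and a formula in terms of residue currents. The duality also holds for complexes, on singular germs, and for sheaves. In contrast with Grothendieck's case $p=n$, no completion occurs when $p<n$: the full algebraic dual of each local cohomology module is finitely generated over the ring of convergent power series.

## 1. Introduction

Let $\mathcal O=\mathcal O_{\mathbb C^n,0}$, with maximal ideal $\mathfrak m$. The *codimension* of an $\mathcal O$-module $M$, finitely generated or not, is the least height of a prime in its support ($\infty$ if $M=0$). Let $M_{(q)}$ be the largest submodule of codimension $\ge q$. Local cohomology is algebraic: $H^i_Z=H^i_J$ for $Z=V(J)$.

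### 1.1. Known results

Let $G$ be a finitely generated module. Grothendieck's theorem [H1, Thm. 6.3] concerns the pairing
$$H^i_{\mathfrak m}(G)\times \operatorname{Ext}^{n-i}(G,\mathcal O)\to H^n_{\mathfrak m}(\mathcal O).$$
The first factor is the dual of the second, and the dual of the first is the *completion* of the second.

Lärkäng [L, Thms. 1.1–1.3], building on Roos [R] and Andersson [A], treated supports of any codimension $p$, but only for $i=0$. Put $M^{(p)}=M_{(p)}/M_{(p+1)}$, and let $Z\supseteq\operatorname{supp}G_{(p)}$ have pure codimension $p$. He obtained a functorial non-degenerate pairing
$$G^{(p)}\times \operatorname{Ext}^p(G,\mathcal O)^{(p)}\to H^p_Z(\mathcal O),\tag{1}$$
given by Andersson–Wulcan residue currents. He also showed that each factor is the full dual of the other if and only if it satisfies Serre's condition $S_2$.

For $i>0$ and $p<n$, the closest results I know are the following.

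* Hochster and Yao [HY], extending work of K. E. Smith, prove a generic duality. For a prime $P$ of height $p$, it identifies $H^i_P(G)$ with $\operatorname{Hom}(\operatorname{Ext}^{p-i}(G,\mathcal O),H^p_P(\mathcal O))$ after inverting an element outside $P$.
* For the dual in the other direction, Hellus–Stückrad [HS] and Schenzel [S] study $\operatorname{End}(H^p_J(A))$ over complete rings $A$. It equals $A$ for cohomological complete intersections, but need not be finitely generated in general [S, Ex. 4.3].
* The dualities for general supports in [GM] and [TYY] involve completions or Matlis duals.
* Andersson [A] and Johansson–Lärkäng [JL] represent all the modules $\operatorname{Ext}^k(G,\mathcal O)$ by residue currents.

### 1.2. New results

Fix $0\le p\le n$. The right derived functors of $G\mapsto G_{(p)}$ are
$$H^i_{(p)}(G)=\varinjlim_{\operatorname{codim}Z\ge p}H^i_Z(G).$$
The module $C=H^p_{(p)}(\mathcal O)=\bigcup_ZH^p_Z(\mathcal O)$ is the module of germs of Coleff–Herrera currents of bidegree $(0,p)$; see §6. An element $\xi\in\operatorname{Ext}^{p-i}(G,\mathcal O)$ is a morphism $G\to\mathcal O[p-i]$ in the derived category. Applying $H^i_{(p)}$ to it defines the Yoneda pairing
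$$\langle\ ,\ \rangle:\ H^i_{(p)}(G)\times\operatorname{Ext}^{p-i}(G,\mathcal O)\to C,\tag{2}$$
which is functorial in $G$. We ignore signs that depend only on $p$ and $i$.

Write $DM=\operatorname{Hom}_{\mathcal O}(M,C)$ and $\overline M=M/M_{(p+1)}$. No continuity is imposed on homomorphisms.

Call a module $L$ **$p$-closed** if $L_{(p+1)}=0$ and $\operatorname{Ext}^1(T,L)=0$ whenever $\operatorname{codim}T\ge p+2$. This is Hartogs' extension property across codimension $p+2$. For finitely generated modules of pure codimension $p$ it is exactly $S_2$.

Call a homomorphism a **$p$-equivalence** if its kernel has codimension $\ge p+1$ and its cokernel has codimension $\ge p+2$. Every $M$ has a $p$-equivalence $M\to\mathsf S(M)$ to a $p$-closed module, unique up to unique isomorphism (Lemma 2.1). This hull is the module version of the gap sheaves of [ST].

**Theorem A.** *Let $p<n$ and $i\in\mathbb Z$. Let $G$ be a finitely generated $\mathcal O$-module, or a bounded complex of such modules. Put $H=H^i_{(p)}(G)$ and $N=\operatorname{Ext}^{p-i}(G,\mathcal O)$. Let $\alpha:H\to DN$ and $\beta:N\to DH$ be induced by (2).*

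1. *$\ker\alpha=H_{(p+1)}$ and $\ker\beta=N_{(p+1)}$. Thus (2) descends to a non-degenerate pairing $\overline H\times\overline N\to C$.*
2. *$\alpha$ and $\beta$ induce isomorphisms*
$$\mathsf S(H)\cong\operatorname{Hom}(N,C),\qquad \mathsf S(N)\cong\operatorname{Hom}(H,C).$$
*In particular, $\alpha$ is onto if and only if $\overline H$ is $p$-closed, and $\beta$ is onto if and only if $\overline N$ is $p$-closed.*
3. *$\operatorname{Hom}(H,C)$ is finitely generated, and so are the kernels and cokernels of $\alpha$ and $\beta$.*
4. *If $0\le i\le p$ and $G$ is a module of codimension $\ge p-i$, then $\beta$ is an isomorphism.*

For a module $G$ and $i=0$, the modules $\overline H$ and $\overline N$ are the two factors of (1), and their homomorphisms to $C$ take values in $H^p_Z(\mathcal O)$. So this case is Lärkäng's theorem.

The assertions about $\alpha$ need only standard homological algebra. The main new point is $\beta$. It rests on the following analogue of Matlis duality for convergent power series.

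**Theorem B.** *Let $N$ be any finitely generated module, and assume that $p<n$ or $\operatorname{codim}N\ge p$. Then $DDN$ is finitely generated, and evaluation induces an isomorphism $\mathsf S(N)\cong DDN$. In particular, $\operatorname{End}_{\mathcal O}(C)=\mathcal O$ for $p<n$.*

The case $\operatorname{codim}N\ge p$ is contained in [L]. The new case is $\operatorname{codim}N<p$, which includes $N=\mathcal O$ when $p\ge1$.

We also prove three further theorems.

* **Theorem C** (§5) computes both duals in every degree for a fixed support $Z$. Examples there show that the statement about $\beta$ fails for a fixed $Z$, and for every countable family of supports.
* **Theorem D** (§6) gives the pairing in every degree as an explicit residue current.
* **Theorem E** (§7) is the version for sheaves on a complex manifold.

Singular and non-reduced germs are treated in Corollary 4.4.

## 2. Preliminaries

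We use the following standard facts [BH], [H3, Ch. V]. The minimal injective resolution $I^\bullet$ of $\mathcal O$ has terms $I^q=\bigoplus_{\operatorname{ht}P=q}E(P)$, where $E(P)$ is the injective hull of $\mathcal O/P$. The module $E(P)$ is an injective cogenerator over $\mathcal O_P$, and each of its elements is killed by a power of $P$. If $M$ is finitely generated, then
$$\operatorname{codim}\operatorname{Ext}^q(M,\mathcal O)\ge q,\tag{3}$$
and evaluation $M\to\operatorname{Hom}^\bullet(\operatorname{Hom}(M,I^\bullet),I^\bullet)$ is a quasi-isomorphism.

We have $(I^\bullet)_{(p)}=I^{\ge p}$. Hence $C=\ker(I^p\to I^{p+1})$, and $I^p\to I^{p+1}\to\cdots$ is an injective resolution of $C$. It follows that, for any module $M$,
$$\operatorname{Ext}^j(M,C)=\operatorname{Ext}^{p+j}(M,\mathcal O)\quad(j\ge1),\tag{4}$$
$$DM=\operatorname{Ext}^p(M,\mathcal O)\quad\text{if }\operatorname{codim}M\ge p.\tag{5}$$
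Also $C_P=E(P)$ if $\operatorname{ht}P=p$. If $Z=V(J)$ has codimension $\ge p$, then $C_Z:=H^p_Z(\mathcal O)$ is the $J$-power torsion submodule $\Gamma_JC$.

**Lemma 2.1.**

(a) *If $u:M\to M'$ is a $p$-equivalence and $L$ is $p$-closed, then $\operatorname{Hom}(M',L)\to\operatorname{Hom}(M,L)$ is bijective.*

(b) *If $L$ is $p$-closed and $L'_{(p+2)}=0$, then the kernel of any map $L\to L'$ is $p$-closed. The modules $DM$ and $\operatorname{Hom}(M,C_Z)$ are $p$-closed for every $M$.*

(c) *Every $M$ has a $p$-equivalence $M\to\mathsf S(M)$ to a $p$-closed module, unique up to unique isomorphism. Its kernel is $M_{(p+1)}$, and it is onto if and only if $\overline M$ is $p$-closed.*

(d) *For finitely generated $M$, the following are equivalent:*

* *$M$ is $p$-closed;*
* *$\operatorname{depth}M_P\ge\min(2,\operatorname{ht}P-p)$ for all primes $P$;*
* *$\operatorname{codim}\operatorname{Ext}^q(M,\mathcal O)\ge q+2$ for all $q>p$.*

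*Proof.* (a) Factor $u$ through its image. The modules $\operatorname{Hom}(\ker u,L)$, $\operatorname{Hom}(\operatorname{coker}u,L)$ and $\operatorname{Ext}^1(\operatorname{coker}u,L)$ all vanish.

(b) Let $K$ be the kernel, and let $\operatorname{codim}T\ge p+2$. The outer terms of the exact sequence
$$\operatorname{Hom}(T,L/K)\to\operatorname{Ext}^1(T,K)\to\operatorname{Ext}^1(T,L)$$
vanish, so $K$ is $p$-closed. An injective module $L$ with $L_{(p+1)}=0$ is $p$-closed. Hence so are $C$ and $C_Z=\ker(\Gamma_JI^p\to\Gamma_JI^{p+1})$. Products of $p$-closed modules are $p$-closed, and a free presentation of $M$ exhibits $\operatorname{Hom}(M,L)$ as the kernel of a map between products of copies of $L$.

(c) Let $Y$ be an injective hull of $\overline M$. Then $Y_{(p+1)}=0$. Let $\mathsf S(M)\subseteq Y$ be the preimage of $(Y/\overline M)_{(p+2)}$. It is $p$-closed by (b), and $M\to\mathsf S(M)$ is a $p$-equivalence with kernel $M_{(p+1)}$. Uniqueness follows from (a), and gives the last assertion.

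(d) We have $M_{(p+1)}=0$ if and only if $\operatorname{depth}M_P\ge1$ whenever $\operatorname{ht}P>p$. Assume this, and let $Y$ be as in (c). Then $M$ is $p$-closed if and only if $Y/M$ has no associated prime $P$ of height $\ge p+2$. For a prime of such height, with residue field $\kappa(P)$,
$$\operatorname{Hom}_{\mathcal O_P}(\kappa(P),(Y/M)_P)=\operatorname{Ext}^1_{\mathcal O_P}(\kappa(P),M_P).$$
This gives the first equivalence. The second follows from the Auslander–Buchsbaum formula
$$\operatorname{depth}M_P=\operatorname{ht}P-\max\{q:\operatorname{Ext}^q(M,\mathcal O)_P\neq0\}\qquad(M_P\ne0).\tag{6}$$
∎

## 3. The first map

Put $k=p-i$. Represent $G$ by a bounded complex of finite free modules with differentials $\varphi_j:F_j\to F_{j-1}$. Set
$$T_j=\operatorname{coker}(\varphi_j^*:F_{j-1}^*\to F_j^*).$$
The complex $F\otimes I^\bullet$ is an injective resolution of $G$, and $F\otimes I^{\ge p}$ is quasi-isomorphic to $F\otimes C[-p]$. Therefore
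$$H=H_k(F\otimes C),\qquad N=H^k(F^*),\qquad\langle[\mu],[\xi]\rangle=\xi\mu.\tag{7}$$

The next sequence is of Auslander–Bridger type [AB].

**Proposition 3.1.** *There is an exact sequence*
$$0\to\operatorname{Ext}^{p+1}(T_{k+1},\mathcal O)\to H\xrightarrow{\alpha}DN\to\operatorname{Ext}^{p+2}(T_{k+1},\mathcal O)\to\operatorname{Ext}^{p+1}(T_k,\mathcal O).$$
*In particular, $\alpha$ is a $p$-equivalence with finitely generated kernel and cokernel.*

*Proof.* Let $Y=\operatorname{im}\varphi_{k+1}^*$. There are exact sequences
$$0\to N\to T_k\to Y\to0,\qquad 0\to Y\to F_{k+1}^*\to T_{k+1}\to0.$$
The first gives
$$0\to DY\to DT_k\to DN\to\operatorname{Ext}^1(Y,C)\to\operatorname{Ext}^1(T_k,C).$$
The cycles in $F_k\otimes C=D(F_k^*)$ form the module $DT_k$. The boundaries form the image of $D(F_{k+1}^*)$, which lies in $DY$. By (7), the map $DT_k\to DN$ induces $\alpha$.

By the second short exact sequence, $DY$ modulo the boundaries is $\operatorname{Ext}^1(T_{k+1},C)$, and $\operatorname{Ext}^1(Y,C)=\operatorname{Ext}^2(T_{k+1},C)$. Now apply (4) and (3). ∎

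## 4. Automatic convergence and the second map

The analytic input is the classical theorem of Hartogs that a formal power series converging on every line is convergent; see also [Z]. We include its short proof. Algebraic analogues of the next lemma, over uncountable fields, are due to Gruson and Thorup; see [T].

**Lemma 4.1.** *Let $B=\mathbb C\{w_1,\dots,w_e\}$ with $e\ge2$, and let $Q$ be its fraction field. Then $\operatorname{Hom}_B(Q,B)=\operatorname{Ext}^1_B(Q,B)=0$.*

*Proof.* The first module vanishes because $\bigcap_tw_1^tB=0$. Since $Q$ is injective, the second vanishes if every $B$-linear map $\theta:Q\to Q/B$ is multiplication by an element of $Q$. After subtracting such a map, we may assume $\theta(1)=0$.

For $0\ne f\in B$ we can then write $\theta(1/f)=a_f/f+B$ with $a_f\in B$. The relation $g\,\theta(1/fg)=\theta(1/f)$ gives $a_{fg}-a_f\in fB$. Hence
$$a_f-a_g\in(f,g)\quad\text{for all nonzero }f,g.$$
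It follows that $a_{w_1^t}$ tends to a limit $a$ in the completion $\widehat B$ as $t\to\infty$. Since ideals of $\widehat B$ are closed,
$$a-a_f\in f\widehat B\quad\text{for every }f\ne0.\tag{8}$$

We claim that $a$ converges. As $e\ge2$, every line through $0$ lies in the zero set of a nonzero linear form $f$. By (8), $a$ converges on that line. Write $a=\sum b_m$ with $b_m$ homogeneous of degree $m$. The closed sets
$$\{w\in\mathbb C^e:\ |b_m(w)|\le r^m\text{ for all }m\ge1\},\qquad r=1,2,\dots,$$
then cover $\mathbb C^e$. By Baire's theorem, one of them contains a ball $|w-w_0|\le\delta$. The coefficient of $\zeta^m$ in $b_m(w_0+\zeta w)$ is $b_m(w)$. Cauchy's estimate therefore gives $|b_m(w)|\le r^m$ for $|w|\le\delta$. Thus $a\in B$.

By faithful flatness, $a-a_f\in f\widehat B\cap B=fB$. So $\theta$ is multiplication by $a$. ∎

**Lemma 4.2.** *Let $P\subset\mathcal O$ be a prime of height $h\le n-2$. Let $M$ be an $\mathcal O_P$-module each of whose elements is killed by a power of $P$. Then $\operatorname{Ext}^j_{\mathcal O}(M,\mathcal O)=0$ for $j\le h+1$.*

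*Proof.* Put $e=n-h\ge2$. By the local parametrization theorem, we can choose coordinates such that $B=\mathbb C\{z_1,\dots,z_e\}\to\mathcal O/P$ is finite and injective, and $P$ contains Weierstrass polynomials $q_l\in B[z_{e+l}]$ for $1\le l\le h$.

Let $A=\mathcal O/(q_1,\dots,q_h)$. The Koszul complex gives $\operatorname{RHom}_{\mathcal O}(A,\mathcal O)\simeq A[-h]$. By Weierstrass division, $A$ is the tensor product over $B$ of the algebras $B[z_{e+l}]/(q_l)$. So it is finite and free over $B$, and $\operatorname{Hom}_B(A,B)\cong A$ as an $A$-module. Adjunction gives
$$\operatorname{Ext}^j_{\mathcal O}(\kappa(P),\mathcal O)\cong\operatorname{Ext}^{j-h}_A(\kappa(P),A)\cong\operatorname{Ext}^{j-h}_B(\kappa(P),B).$$
As a $B$-module, $\kappa(P)$ is a finite sum of copies of $Q$. By Lemma 4.1, the assertion holds for $\kappa(P)$.

Since Ext turns sums into products, it holds for all $\kappa(P)$-vector spaces. By extensions it holds for $M_t=(0:_MP^t)$. For $M=\bigcup M_t$, use the exact sequence
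$$0\to{\varprojlim}^1\operatorname{Ext}^{j-1}(M_t,\mathcal O)\to\operatorname{Ext}^j(M,\mathcal O)\to\varprojlim\operatorname{Ext}^j(M_t,\mathcal O)\to0.$$
∎

**Proof of Theorem B.** For a bounded complex $L$, write $L^\dagger=\operatorname{Hom}^\bullet(L,I^\bullet)$. This functor is exact. Let $K=\operatorname{Hom}(N,I^\bullet)$, so that evaluation identifies $N$ with $H^0(K^\dagger)$. Let $K^{\ge p}$ be the subcomplex of terms of degree $\ge p$, and put $K^{<p}=K/K^{\ge p}$.

*Step 1. We have $H^j((K^{<p})^\dagger)=0$ for $j\le1$.*

If $\operatorname{codim}N\ge p$, then $K^{<p}=0$. Otherwise $p<n$, so every $h<p$ satisfies $h\le n-2$. Since $N$ is finitely generated,
$$K^h=\bigoplus_{\operatorname{ht}P=h}\operatorname{Hom}(N,E(P)).$$
Lemma 4.2 applies to each summand. Hence
$$H^j((K^h[-h])^\dagger)=\operatorname{Ext}^{h+j}(K^h,\mathcal O)=0\qquad(j\le1).$$
The complex $K^{<p}$ has a finite filtration with quotients $K^h[-h]$, so the claim follows.

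By the long exact sequence, evaluation therefore gives an isomorphism
$$N\cong H^0((K^{\ge p})^\dagger).\tag{9}$$

*Step 2. Comparison with $DDN$.*

We have $DN=\ker(K^p\to K^{p+1})$. Define $W$ by the exact sequence
$$0\to DN[-p]\to K^{\ge p}\to W\to0.$$
Then $H^q(W)=\operatorname{Ext}^q(N,\mathcal O)$ for $q>p$, and $H^q(W)=0$ for $q\le p$. The module $DN$ embeds in a finite sum of copies of $C$, so it has codimension $\ge p$. By (5), $H^0((DN[-p])^\dagger)=DDN$. Together with (9), this gives an exact sequence
$$H^0(W^\dagger)\to N\to DDN\to H^1(W^\dagger).\tag{10}$$
The middle map restricts the chain map "evaluate at an element of $N$" to $DN\subseteq K^p$. So it is the evaluation map.

By the hyper-Ext spectral sequence, $H^j(W^\dagger)$ has a finite filtration whose quotients are subquotients of
$$\operatorname{Ext}^{q+j}(\operatorname{Ext}^q(N,\mathcal O),\mathcal O),\qquad q\ge p+1.$$
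Thus $H^j(W^\dagger)$ is finitely generated, and by (3) it has codimension $\ge p+1+j$. By (10), $DDN$ is finitely generated and $N\to DDN$ is a $p$-equivalence. Lemma 2.1(b),(c) give $DDN=\mathsf S(N)$.

Finally, $\mathcal O$ is $p$-closed by Lemma 2.1(d), and $DD\mathcal O=\operatorname{End}(C)$. ∎

**Proof of Theorem A.** By Proposition 3.1, $\alpha$ is a $p$-equivalence. By Lemma 2.1(a), $D\alpha:DDN\to DH$ is then bijective. The map $\beta$ is the composite of evaluation $N\to DDN$ with $D\alpha$. By Theorem B, it is a $p$-equivalence with finitely generated target.

Both $DN$ and $DH$ are $p$-closed, so Lemma 2.1(c) gives parts 1 and 2. Part 3 follows from Proposition 3.1 and the finite generation of $DH$.

For part 4, apply (5) and Lemma 2.1(b) with $k=p-i$ in place of $p$. They show that $N=\operatorname{Hom}(G,H^k_{(k)}(\mathcal O))$ is $k$-closed. Since $k\le p$, it is $p$-closed. ∎

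**Corollary 4.3.** *Let $p<n$.*

(a) *If $p=n-1$, then for every $G$ and $i$ the pairing (2) is perfect after dividing each factor by a submodule of finite length.*

(b) *$D$ is an anti-equivalence from finitely generated $p$-closed modules to modules isomorphic to the kernel of a map $C^r\to C^s$, with $r,s$ finite.*

(c) *Every bilinear pairing of the modules in (2) that is functorial for morphisms of complexes in the derived category equals $a\langle\ ,\ \rangle$ for some $a\in\mathcal O$.*

*Proof.* (a) No nonzero module has codimension $\ge n+1$, so $\mathsf S(M)=\overline M$ for all $M$. The two kernels are finitely generated and supported at $0$.

(b) If $N$ is finitely generated and $p$-closed, then
$$\operatorname{Hom}(DN,DM)=\operatorname{Hom}(M,DDN)=\operatorname{Hom}(M,N).$$
A presentation of $N$ exhibits $DN$ as a kernel of the stated form. Conversely, a map $C^r\to C^s$ is a matrix over $\operatorname{End}(C)=\mathcal O$. Its kernel is therefore $DM=D\mathsf S(M)$ for a finitely generated $M$.

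(c) Denote the pairing by $[\ ,\ ]$. For $G=\mathcal O[p-i]$, the map $[\,\cdot\,,\mathrm{id}]$ is an endomorphism of $C$, hence an element $a\in\mathcal O$. Functoriality gives $[\mu,\xi]=[\xi_*\mu,\mathrm{id}]=a\langle\mu,\xi\rangle$. ∎

**Corollary 4.4 (singular germs).** *Let $A=\mathcal O/\mathfrak a$ be any analytic local algebra, with normalized dualizing complex $\omega^\bullet$. Let $1\le d\le n$ and $p=n-d$. Write $H^i_{[d]}$ for local cohomology with supports of dimension $\le d$. Then parts 1–3 of Theorem A hold over $A$ for the pairing*
$$H^i_{[d]}(G)\times\operatorname{Ext}_A^{-d-i}(G,\omega^\bullet)\to C_A:=H^{-d}_{[d]}(\omega^\bullet).$$

*Proof.* Take $\omega^\bullet=\operatorname{Hom}_{\mathcal O}(A,I^\bullet)[n]\subseteq I^\bullet[n]$. Then $C_A=\operatorname{Hom}_{\mathcal O}(A,C)$, so $\operatorname{Hom}_A(M,C_A)=DM$ for every $A$-module $M$. Local cohomology is independent of the base ring, so the first factor is $H^i_{(p)}(G)$. By adjunction, the second is $\operatorname{Ext}^{p-i}_{\mathcal O}(G,\mathcal O)$. By functoriality, the pairing is (2). ∎

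## 5. A fixed support, and sharpness

**Theorem C.** *Let $0\le p\le n$, and let $Z=V(J)$ have codimension $\ge p$. For $G$, $i$ and $N$ as in Theorem A, the Yoneda pairing $H^i_Z(G)\times N\to H^p_Z(\mathcal O)$ induces isomorphisms*
$$\operatorname{Hom}(N,H^p_Z(\mathcal O))\cong\mathsf S(H^i_Z(G)),\qquad
\operatorname{Hom}(H^i_Z(G),H^p_Z(\mathcal O))\cong\varprojlim_t\mathsf S(N/J^tN).$$

For $p=n$ and $J=\mathfrak m$ this is Grothendieck's theorem for $\mathcal O$.

*Proof.* The complex $L=\Gamma_JI^\bullet$ consists of injective modules, vanishes in degrees $<p$, and satisfies $\operatorname{codim}L^a\ge a$. We have $H^i_Z(G)=H^i(\operatorname{Hom}^\bullet(F^*,L))$. Filtering by the degree in $L$ gives a bounded spectral sequence
$$\mathsf E_2^{a,-b}=H^a\big(\operatorname{Hom}(\operatorname{Ext}^b(G,\mathcal O),L)\big)\ \Longrightarrow\ H^{a-b}_Z(G).$$
Column $a$ has codimension $\ge a$ and vanishes for $a<p$.

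The edge map $H^i_Z(G)\to\mathsf E_2^{p,-k}=\operatorname{Hom}(N,C_Z)$ restricts the component $F_k^*\to L^p$ of a cocycle to $\ker\varphi^*_{k+1}$. So it is the map induced by the pairing. Its kernel is filtered by subquotients of columns $a\ge p+1$. Its cokernel is filtered by images of differentials $d_r$ with $r\ge2$, which lie in columns $a\ge p+2$. Thus it is a $p$-equivalence, and Lemma 2.1 gives the first isomorphism.

Next, $\operatorname{Hom}(N,C_Z)=\bigcup_tD(N/J^tN)$. By Lemma 2.1(a),
$$\operatorname{Hom}(H^i_Z(G),C_Z)=D(H^i_Z(G))=D(\operatorname{Hom}(N,C_Z))=\varprojlim_t DD(N/J^tN).$$
Apply Theorem B to $N/J^tN$, which has codimension $\ge p$. ∎

**Example 5.1 (one support does not suffice).** This is Hartshorne's quadric [H2]; compare [S, Ex. 4.3]. Let
$$\mathcal O=\mathbb C\{x,y,u,v\},\quad G=\mathcal O/(xv-yu),\quad J=(u,v),\quad p=2,\quad i=1.$$
Then $N\cong G$ is $p$-closed. Map $N/J^tN$ to $M_t=\mathbb C\{x,y\}[\tau]/(\tau^t)$ by $u\mapsto x\tau$ and $v\mapsto y\tau$. This map is bijective after inverting $x$ or $y$, so it is a $p$-equivalence. The $\mathcal O$-module $M_t$ is Cohen–Macaulay of codimension $2$, so $M_t=\mathsf S(N/J^tN)$. Theorem C gives
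$$\operatorname{Hom}(H^1_Z(G),H^2_Z(\mathcal O))\cong\mathbb C\{x,y\}[[\tau]].$$
Modulo $\mathfrak m$, this surjects onto $\mathbb C[[\tau]]$. It is therefore not finitely generated, even over the $J$-adic completion of $\mathcal O$. In contrast, Theorem A gives $\operatorname{Hom}(H^1_{(2)}(G),C)\cong G$.

**Proposition 5.2 (countably many supports do not suffice).** *Let $1\le p\le n$, let $Z_1\subseteq Z_2\subseteq\cdots$ be nonempty germs of pure codimension $p$, and put $C'=\bigcup_jC_{Z_j}$. Then $\mathcal O\to\operatorname{End}(C')$ is not onto.*

This is the map $\beta$ for $G=\mathcal O$ and $i=p$, with supports restricted to the $Z_j$. The case $p=n$ shows that the hypothesis $p<n$ in Theorem A is necessary.

*Proof.* Choose $0\ne h_j\in\mathfrak m$ vanishing on $Z_j$, and put $u_j=(h_1\cdots h_j)^j$. The orders $m_j$ of the $u_j$ increase strictly. Choose $c_j\in\mathbb C$ inductively so that $\sum_{l\le j}c_lu_l$ has a Taylor coefficient of degree $m_j$ of modulus at least $m_j!$. Then the formal series $\sum c_ju_j$ diverges.

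Each element of $C'$ is killed by all but finitely many $u_j$, so this series defines an endomorphism of $C'$. Suppose that it is multiplication by $a\in\mathcal O$. Let $P$ be the prime of a component of $Z_1$. Since $u_j\in P^j$, the element $a-\sum_{j<t}c_ju_j$ kills $D(\mathcal O/P^t)\subseteq C'$. The localization of this module at $P$ is the Matlis dual of $\mathcal O_P/P^t\mathcal O_P$. Hence
$$a-\sum_{j<t}c_ju_j\in P^t\mathcal O_P\cap\mathcal O\subseteq\mathfrak m^t,$$
where the inclusion is the Zariski–Nagata theorem. So $a=\sum c_ju_j$ as formal series, a contradiction. ∎

## 6. The residue formula

Let $\mathcal D^\bullet$ be the $\bar\partial$-complex of germs of $(0,*)$-currents, and let $\mathcal P^\bullet$ be the subcomplex of pseudomeromorphic currents [AW2]. A subscript $V$ means support in $V$. A *Coleff–Herrera current* is a $\bar\partial$-closed element of $\mathcal P^p$ supported in a variety of codimension $\ge p$. We use the following known results.

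**(R1)** By Malgrange's theorem, $\mathcal D^\bullet$ is an injective resolution of $\mathcal O$. A germ of a current is supported in $\{h=0\}$ exactly when a power of $h$ kills it. Thus $H^p_Z(\mathcal O)=H^p(\mathcal D_Z^\bullet)$. By the Dickenstein–Sessa decomposition, each element of $C$ is represented by exactly one Coleff–Herrera current. See [DS] and [A, §1].

**(R2)** A finite free resolution $F$ of a module $G$, with Hermitian metrics, has an Andersson–Wulcan current $R=\sum R_k$, where $R_k\in\operatorname{Hom}(F_0,F_k)\otimes\mathcal P^k$ and $R\varphi_1=0$. If $\xi\in F_k^*$ and $\xi\varphi_{k+1}=0$, then $\xi R_k:G\to\mathcal P^k$ has $\bar\partial$-closed values. It represents $[\xi]$ in $H^k(\operatorname{Hom}(G,\mathcal D^\bullet))=\operatorname{Ext}^k(G,\mathcal O)$. See [AW1] and [A, proof of Thm. 1.5]; modules of codimension zero are included in [JL].

**(R3)** Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $\infty$. For $h\in\mathcal O$ put $\chi_\epsilon=\chi(|h|^2/\epsilon)$. For $\tau\in\mathcal P^\bullet$, the currents
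$$\mathbf 1_h\tau=\tau-\lim_{\epsilon\to0}\chi_\epsilon\tau,\qquad
\Big[\frac1h\Big]\tau=\lim_{\epsilon\to0}\frac{\chi_\epsilon\tau}h,\qquad
\bar\partial\Big[\frac1h\Big]\wedge\tau=\bar\partial\Big(\Big[\frac1h\Big]\tau\Big)-\Big[\frac1h\Big]\bar\partial\tau$$
exist and are pseudomeromorphic. These operators are $\mathcal O$-linear and do not increase supports. The operator $\mathbf 1_h$ depends only on the set $\{h=0\}$. The current $[1/h]\tau$ is the unique pseudomeromorphic current that equals $\tau/h$ where $h\ne0$ and is killed by $\mathbf 1_h$. See [AW2] and [AW3, §2].

Every element of $H^i_{(p)}(G)$ comes from a Čech cocycle of the kind in the next theorem.

**Theorem D.** *Let $G$ be a finitely generated module, let $0\le i\le p\le n$, and put $k=p-i$. Let $\xi$ be as in (R2). Suppose that $Z=V(f_1,\dots,f_m)$ has codimension $\ge p$. Let $\gamma\in H^i_Z(G)$ be the class of a Čech cocycle*
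$$\Big(g_S\Big/\prod_{j\in S}f_j^t\Big)_{S\subseteq\{1,\dots,m\},\ |S|=i},\qquad g_S\in G,\quad t\ge1.$$
*Then the Coleff–Herrera current representing $\langle\gamma,[\xi]\rangle$ is*
$$\pm\sum_{|S|=i}\rho^S_1\cdots\rho^S_m\,(\xi R_kg_S),\qquad
\rho_j^S=\begin{cases}\bar\partial[1/f_j^t]\wedge{}&\text{if }j\in S,\\ \mathbf 1_{f_j}&\text{if }j\notin S.\end{cases}\tag{11}$$
*The sign depends only on $p$ and $i$. In particular, the current (11) depends only on $\gamma$ and $[\xi]$.*

For $i=0$, the current $\xi R_pg_\emptyset$ is already supported on $Z$, so (11) is Lärkäng's formula. For $G=\mathcal O$ and $i=p=m$, it is a multiple of the Coleff–Herrera product.

*Proof.* Fix a germ of a variety $V$ and $h\in\mathcal O$. Put $M=\mathcal P_V^\bullet$, and let $\lambda:M\to M_h$ be the localization map. By the uniqueness in (R3),
$$s(\tau/h^t)=[1/h^t]\tau\qquad(t\ge1)$$
defines an $\mathcal O$-linear map $s:M_h\to M$, and $s\lambda=1-\mathbf 1_h$. Since a power of $h$ kills $\mathbf 1_h\tau$, we also have $\lambda s=1$.

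Let $\check C(h)=[\mathcal O\to\mathcal O_h]$. The complex $\check C(h)\otimes M$ has differential $d(a,b)=(\bar\partial a,\lambda a-\bar\partial b)$, where $a\in M$ and $b\in M_h$. Put $\sigma(a,b)=(sb,0)$. Then
$$d\sigma(a,b)=(\bar\partial sb,\ b),\qquad\sigma d(a,b)=(a-\mathbf 1_ha-s\bar\partial b,\ 0).$$
Therefore
$$(1-d\sigma-\sigma d)(a,\tau/h^t)=\big(\mathbf 1_ha-\bar\partial[1/h^t]\wedge\tau,\ 0\big).\tag{12}$$
So the identity of $\check C(h)\otimes\mathcal P_V^\bullet$ is $\mathcal O$-linearly homotopic to the chain map (12), whose image lies in the subcomplex $\mathcal P^\bullet_{V\cap\{h=0\}}$.

Now let $\check C(f)=\check C(f_1)\otimes\dots\otimes\check C(f_m)$. By (R2) and the definition of the pairing, $\langle\gamma,[\xi]\rangle$ is the class in $H^p(\check C(f)\otimes\mathcal D^\bullet)=H^p_Z(\mathcal O)$ of the cocycle
$$\Big(\xi R_kg_S\Big/\prod_{j\in S}f_j^t\Big)_{|S|=i}\in\check C(f)\otimes\mathcal P^\bullet.$$
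Apply (12), tensored with the identity of the remaining factors, successively for $h=f_m,\dots,f_1$. The cocycle is then cohomologous to
$$(-1)^i\sum_S\rho_1^S\cdots\rho_m^S(\xi R_kg_S)\in\mathcal P_Z^p,$$
placed in Čech degree zero. This current is $\bar\partial$-closed, being the image of a cocycle under a chain map. So it is a Coleff–Herrera current. The inclusion $\mathcal D_Z^\bullet\to\check C(f)\otimes\mathcal D^\bullet$ induces the identification in (R1), and the theorem follows. ∎

## 7. Sheaves

Let $X$ be a complex manifold of dimension $n$, and let $\mathcal{CH}$ be its sheaf of Coleff–Herrera currents of bidegree $(0,p)$. By [A, Thm. 1.5], the sheaf
$$\mathcal Hom(\mathcal F,\mathcal{CH})\cong\mathcal Ext^p(\mathcal F,\mathcal O_X)\tag{13}$$
is coherent whenever $\mathcal F$ is coherent of codimension $\ge p$. (For $p=0$ we have $\mathcal{CH}=\mathcal O_X$.)

For a coherent sheaf $\mathcal G$ and $k=p-i$, put
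$$\mathcal H=\mathcal Tor_k(\mathcal G,\mathcal{CH}),\qquad\mathcal N=\mathcal Ext^k(\mathcal G,\mathcal O_X).$$
By (7), $\mathcal H_x=H^i_{(p)}(\mathcal G_x)$, and local free resolutions give a pairing $\mathcal H\times\mathcal N\to\mathcal{CH}$ with stalks (2). Since $\mathcal N$ is coherent, the statements about $\alpha$ pass to sheaves stalk by stalk. The sheaf $\mathcal H$ need not be coherent, so $\beta$ requires a further argument.

**Theorem E.** *If $p<n$, then $\mathcal Hom_{\mathcal O_X}(\mathcal H,\mathcal{CH})$ is coherent, and the pairing identifies its stalk at each $x$ with $\mathsf S(\mathcal N_x)$. In particular, every $\mathcal O_X$-linear endomorphism of $\mathcal{CH}$ is multiplication by a holomorphic function on $X$.*

*Proof. Step 1. Reduction to unique continuation.* Near a given point $x$, choose a coherent sheaf $\mathcal M$ and a map $\mathcal N\to\mathcal M$ whose stalk at $x$ is $\mathcal N_x\to\mathsf S(\mathcal N_x)$. This is possible because $\mathsf S(\mathcal N_x)$ is finitely generated. Lower bounds on the codimension of a coherent sheaf are open conditions. By Lemma 2.1(d), we therefore have $\mathcal M_y=\mathsf S(\mathcal N_y)$ for all $y$ in a neighbourhood of $x$.

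On this neighbourhood, $\mathcal Hom(\mathcal M,\mathcal{CH})=\mathcal Hom(\mathcal N,\mathcal{CH})$ by Lemma 2.1(a). So the pairing extends to $\mathcal H\times\mathcal M$. By Theorem A, the composite
$$\mathcal M_y\to\mathcal Hom(\mathcal H,\mathcal{CH})_y\to\operatorname{Hom}(\mathcal H_y,\mathcal{CH}_y)$$
is bijective. It suffices to show that the second map is injective at each point, which we again call $x$.

So let $\Lambda:\mathcal H\to\mathcal{CH}$ be defined near $x$ and vanish on $\mathcal H_x$. For each nearby $y$, we have $\Lambda_y=\langle\,\cdot\,,m_y\rangle$ for a unique $m_y\in\mathcal M_y$. We must show that $m_y=0$ for all $y$ near $x$.

*Step 2. A variety joining $y$ to $x$.* For $q\le p$, let $V_q$ be the union of the components of codimension $q$ of $\operatorname{supp}\mathcal Ext^q(\mathcal M,\mathcal O_X)$. Every associated prime of $\mathcal M_y$ has some height $q\le p$. By (3) and (6), it defines a component of the germ $(V_q,y)$.

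After shrinking, each nonempty $V_q$ contains $x$. For each such $q$, choose coordinates centred at $x$ and a polydisc $U_q=\Delta'\times\Delta''$ such that the projection
$$\pi:V_q\cap U_q\to\Delta'\subset\mathbb C^{n-q}$$
is proper and finite, with $\pi^{-1}(0)=\{x\}$. Take $U_q$ so small that $\Lambda$, $\mathcal M$ and a free resolution $F$ of $\mathcal G$ are defined on it.

Let $y\in\bigcap U_q$, and suppose that $m_y\ne0$. A minimal prime of $\operatorname{ann}m_y$ is associated to $\mathcal M_y$, so it defines a component $V'$ of some $(V_q,y)$. Since $1\le n-p\le n-q$, there is a linear subspace $L\subseteq\mathbb C^{n-q}$ of dimension $n-p$ containing $\pi(y)$. Put $Z=\pi^{-1}(L\cap\Delta')$.

The set $Z$ is cut out of $V_q\cap U_q$ by $p-q$ equations and is finite over $L\cap\Delta'$. So it has pure dimension $n-p$. Each irreducible component of $Z$ maps onto the connected manifold $L\cap\Delta'$, and hence contains $x$.

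By the same dimension count, $V'\cap Z$ contains a component of $(Z,y)$. Let $P\subset\mathcal O_y$ be its prime, which has height $p$. Then
$$m_y\neq0\quad\text{in }(\mathcal M_y)_P=(\mathcal N_y)_P.\tag{14}$$

*Step 3. Propagation along $Z$.* Let $\mathcal J$ be the ideal sheaf of $Z$ in $U_q$, and let $\mathcal T=\operatorname{coker}\varphi_k^*\supseteq\mathcal N$. By (13), the sheaves
$$\mathcal K_t=\mathcal Hom(\mathcal T/\mathcal J^t\mathcal T,\mathcal{CH})$$
are coherent. They consist of cycles of $F_k\otimes\mathcal{CH}$, so they map to $\mathcal H$.

Let $\mu\in\mathcal K_t(U_q)$. Then $\Lambda[\mu]$ is a section of the coherent sheaf $\mathcal Hom(\mathcal O_X/\mathcal J^t,\mathcal{CH})$. Its support is analytic, and has pure codimension $p$ because $C_{(p+1)}=0$. So the support is a union of irreducible components of $Z$. It does not contain $x$, and is therefore empty.

By Cartan's Theorem A, such sections $\mu$ generate $\mathcal K_{t,y}$. Hence $m_y$ pairs to zero with $\mathcal K_{t,y}$ for every $t$. Localizing at $P$ gives
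$$\bigcup_t(\mathcal K_{t,y})_P=\operatorname{Hom}((\mathcal T_y)_P,E(P)).$$
So every homomorphism $(\mathcal T_y)_P\to E(P)$ kills $m_y\in(\mathcal N_y)_P\subseteq(\mathcal T_y)_P$. Since $E(P)$ is a cogenerator, this contradicts (14).

The last assertion of the theorem is the case $\mathcal G=\mathcal O_X$, $i=p$. ∎
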